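\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Et}{\widehat{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Moderate deviations in critical percolation]{Moderate deviations for the number of clusters in critical percolation}
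\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cram\'er-type moderate deviations are proved for the number of clusters of bond percolation in a box of $\Z^d$ with $n$ vertices, for every $d\ge2$ and every $p$, including $p=p_c$. Error term and range are those of a sum of $n$ independent random variables. A Berry--Esseen bound of optimal order and a local limit theorem with error $O(1/n)$ are obtained as well. The proofs rest on a monotone Stein kernel and on a square-summed two-arm estimate. At criticality in dimensions $3\le d\le10$ they use the recent one-arm bound of Feng. Critical long-range percolation is treated as a second application.
\end{abstract}
\maketitle

\section{Introduction and applications}

\noindent How far into the tails does the central limit theorem remain accurate in terms of relative error? For independent summands this was answered by Cram\'er in 1938. Let $W_n$ be the standardized sum of $n$ i.i.d.\ random variables with an exponential moment, and let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Then
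\begin{equation}\label{cramer}
\Big|\log\frac{\Pp(W_n>z)}{1-\Phi(z)}\Big|\le C\,\frac{1+z^3}{\sqrt n}\qquad\text{for }0\le z\le c\sqrt n
\end{equation}
and large $n$, see \cite[Chapter VIII]{Pe75}. In particular, the ratio tends to one for $z=o(n^{1/6})$.

For dependent random variables, estimates of this type can be obtained by Stein's method, see \cite{Ra07,CFS13}. Zhang \cite{Zh23} reduced the problem for exchangeable pairs to bounds on the Stein error terms under an exponentially tilted measure. Butzek, Eichelsbacher and Redno\ss{} \cite{BER23} gave such a criterion for functionals of independent signs in terms of Malliavin operators. The difficulty in applications is that the tilted measure is no longer a product measure.

Our aim is to prove \eqref{cramer} for the number of clusters of a percolation model at its phase transition. Here the effect of a single edge depends on the configuration at distances which have only a polynomial tail, and the tilted measure is a near-critical random-cluster model. We get around both problems in two steps. First, the number of clusters has a Stein kernel that is a \emph{monotone} function of the configuration. The comparison inequalities of the random-cluster model therefore reduce everything to two estimates, under the product measure, for the number of edges that join distinct clusters. Second, these two estimates hold on any graph whose cluster sizes have a polynomial tail, however small the exponent is.

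\subsection{Application to nearest-neighbour percolation}
Let $d\ge2$, $\ell\ge2$, $\Lambda=\{1,\dots,\ell\}^d$ and $n=\ell^d$. Each nearest-neighbour edge of $\Lambda$ is open with probability $p$, independently of the others. Let $K$ be the number of open clusters, isolated vertices included, and put
\[
\mu=\E K,\qquad \sigma^2=\Var K,\qquad W=(K-\mu)/\sigma .
\]
The variance is of order $n$, see \eqref{varorder}. We write $p_c=p_c(d)$ for the critical probability of $\Z^d$.

Central limit theorems for percolation away from $p_c$ go back to Cox and Grimmett \cite{CG84}. Asymptotic normality of the number of clusters for all $p$ was shown by martingale methods by Y.~Zhang \cite{Zh01} and Penrose \cite{Pen01}, and has been extended beyond the lattice in \cite{AMC26}. Penrose and Peres \cite{PP11} proved a local limit theorem without a rate. Berry--Esseen bounds are known on trees \cite{KRT17}, where the number of clusters is determined by local statistics. Moderate deviations are available for exponentially stabilizing functionals \cite{ERS15}, a property which fails at $p_c$. Chatterjee and Sen \cite{CS17} combined Stein's method with two-arm estimates to treat the related minimal spanning tree, with rates slower than $n^{-1/2}$. To our knowledge, neither the rate $n^{-1/2}$ nor a Cram\'er-type theorem was known for $K$ at $p_c$ in any dimension $d\ge2$. We prove the following.

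\begin{theorem}[Number of clusters in $\Z^d$]\label{thm:lattice}
Let $d\ge2$ and $p\in(0,1)$, where $p=p_c$ is allowed. There are constants $c,C>0$, depending only on $d$ and $p$, such that for all $\ell\ge2$
\begin{align}
\Big|\log\frac{\Pp(\pm W>z)}{1-\Phi(z)}\Big|&\le C\,\frac{1+z^3}{\sqrt n}\qquad\text{for }0\le z\le c\sqrt n-1,\label{latMD}\\
\sup_{z\in\R}\big|\Pp(W\le z)-\Phi(z)\big|&\le\frac{C}{\sqrt n},\label{latBE}\\
\sup_{k\in\Z}\Big|\Pp(K=k)-\frac1\sigma\,\varphi\Big(\frac{k-\mu}\sigma\Big)\Big|&\le\frac Cn.\label{latLLT}
\end{align}
Given $p_0\in(0,\frac12)$ and $b>0$, constants depending only on $d$, $p_0$ and $b$ serve for all $p\in[p_0,1-p_0]$ with $p\le p_c+n^{-b}$.
\end{theorem}

Two familiar forms of the result follow at once from \eqref{latMD}.

\begin{corollary}
Fix $d\ge2$ and $p\in(0,1)$. For all large $n$ and $0\le z\le n^{1/6}$,
\[
\frac{\Pp(\pm W>z)}{1-\Phi(z)}=1+O(1)\,\frac{1+z^3}{\sqrt n}.
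\]
If $z_n\to\infty$ and $z_n=o(\sqrt n)$, then $\log\Pp(\pm W>z_n)\sim-z_n^2/2$.
\end{corollary}

\begin{remark}
Since $K$ is integer-valued, Chebyshev's inequality shows that it has an atom of mass at least $c/\sigma$. Hence the rate in \eqref{latBE} is optimal. The term $z^3/\sqrt n$ cannot be improved in the generality of Theorems \ref{thm:main} and \ref{thm:tails} below, which cover binomial random variables (take a path as the graph).
\end{remark}

\begin{remark}\label{rem:inputs}
The only input about critical percolation is a polynomial bound on the cluster size. It is classical for $d=2$ and known from the lace expansion for $d\ge11$. For $3\le d\le10$ we rely on the recent preprint of Feng \cite{Fe26}. Without any such input, Theorems \ref{thm:main} and \ref{thm:tails} still give \eqref{latMD} uniformly in $p\in[p_0,1-p_0]$, with $\sqrt n$ replaced by $\sqrt n/(\log n)^{5/2}$. We do not prove that the logarithm can be dropped uniformly in the remaining regime, where $p\downarrow p_c$ more slowly than any power of $n$.
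\end{remark}

\begin{remark}
The expectation $\E q^K$ is the partition function of the random-cluster model. The proof shows that
\[
\frac1n\log\E q^K=\frac\mu n\log q+\frac{\sigma^2}{2n}(\log q)^2+O(|q-1|^3)
\]
near $q=1$, uniformly in $n$. This holds also at $p_c$, where the limit is not expected to be analytic at $q=1$.
\end{remark}

\subsection{Application to long-range percolation}
Let $d\ge1$ and let $j:\Z^d\to(0,\infty)$ be symmetric and summable. Distinct points $x,y$ are joined with probability $1-e^{-\gamma j(x-y)}$, independently for all pairs, and $\gamma_c$ is the critical value on $\Z^d$. Let $K$ be the number of clusters of the graph induced on $\Lambda$.

\begin{theorem}[Number of clusters in long-range percolation]\label{thm:long}
Assume that $j(x)\ge c_0\|x\|_1^{-d-\alpha}$ for all large $\|x\|_1$, with $c_0>0$ and $\alpha<d$. Then \eqref{latMD}--\eqref{latLLT} hold for every $0<\gamma\le\gamma_c$, with constants depending only on $d$, $j$ and $\gamma$.
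\end{theorem}

Section 2 collects the tools from the analysis of Poisson processes and from Stein's method. Section 3 contains the general results for arbitrary finite graphs and the proof of the moderate deviation theorem. Its assumptions are verified under a polynomial tail bound in Section 4. Theorems \ref{thm:lattice} and \ref{thm:long} are proved in Section 5.

\section{Preliminaries}

\noindent Let $G=(V,E)$ be a finite graph without loops, with $n$ vertices, at least one edge, and weights $J_e>0$. Let $\eta$ be a Poisson process on $E\times[0,1]$ with intensity $J_e\,dr$, and let $\nu_e$ be its number of points on $\{e\}\times[0,1]$. The edge $e$ is \emph{open} if $\nu_e\ge1$. Thus edges are open independently with probabilities $1-e^{-J_e}$. We define $K$, $\mu$, $\sigma$ and $W$ as above and write $\Cl_x$ for the vertex set of the cluster of $x$. Sums over $\Cl$ run over all clusters. Under $\Pp_\beta$ the intensity is multiplied by $\beta>0$, and $\Pp=\Pp_1$.

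An edge is \emph{separating} if its endpoints lie in different clusters, and $I_e$ is the indicator of this event. We write $e\parallel f$ if $e$ and $f$ are separating and join the same two clusters; $e=f$ is allowed. Put
\[
U=\sum_eJ_eI_e,\qquad u(\beta)=\E_\beta U,\qquad N_f=\sum_eJ_e\one\{e\parallel f\}.
\]
The function $u$ is decreasing.

For a functional $F$ let $D_{e,r}F=F(\eta+\delta_{(e,r)})-F(\eta)$. If $F$ depends only on the counts $\nu$, we write $D_eF$. We have
\begin{equation}\label{derivs}
D_eK=-I_e,\qquad D_fI_e=-\one\{e\parallel f\},\qquad D_fU=-N_f .
\end{equation}
Let $\eta_r$ be the restriction of $\eta$ to $E\times[0,r)$ and $\F_r=\sigma(\eta_r)$. We use three standard facts, see \cite[Chapters 4, 19 and 20]{LP18}. For bounded $F$ and $H$,
\begin{equation}\label{cov}
\Cov(F,H)=\int_0^1\sum_eJ_e\,\E\big[\E(D_{e,r}F\mid\F_r)\,D_{e,r}H\big]\,dr .
\end{equation}
For a bounded function $F$ of the counts,
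\begin{equation}\label{mecke}
\E[F\,(\nu_e-J_e)]=J_e\,\E D_eF,\qquad \frac{d}{d\beta}\E_\beta F=\sum_eJ_e\,\E_\beta D_eF .
\end{equation}
Finally, two square-integrable increasing functionals of $\eta$ have non-negative covariance (the Harris--FKG inequality). From \eqref{derivs} and \eqref{cov} we get
\begin{equation}\label{varU}
\Var U=\int_0^1\sum_fJ_f\,\E\big[\E(N_f\mid\F_r)^2\big]\,dr .
\end{equation}

From Stein's method we need only the following, see \cite[Lemma 2.3]{CGS11}. For each $y\in\R$ the equation
\begin{equation}\label{stein}
g'(w)-wg(w)=\one\{w\le y\}-\Phi(y)
\end{equation}
has an absolutely continuous solution with $|g|\le1$ and $|g'|\le1$.

\section{Main Results}

\noindent In this section unspecified constants are absolute, except in Theorem \ref{thm:tails}.

\begin{theorem}[Moderate deviations for the number of clusters]\label{thm:main}
Assume that for some $L\ge1$
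\begin{align}
u(1-\tau)-u(1+\tau)&\le L\tau\sigma^2\qquad\text{for }0\le\tau\le\tfrac12,\tag{A1}\label{A1}\\
\Var U&\le L^2\sigma^2.\tag{A2}\label{A2}
\end{align}
Then, with absolute constants $c,C>0$,
\begin{align}
\Big|\log\frac{\Pp(\pm W>z)}{1-\Phi(z)}\Big|&\le CL\,\frac{1+z^3}{\sigma}\qquad\text{for }0\le z\le\frac{c\sigma}L-1,\label{MD}\\
\sup_{z\in\R}\big|\Pp(W\le z)-\Phi(z)\big|&\le\frac{CL}\sigma,\label{BE}\\
\sup_{k\in\Z}\Big|\Pp(K=k)-\frac1\sigma\,\varphi\Big(\frac{k-\mu}\sigma\Big)\Big|&\le\frac{CL^2}{\sigma^2}.\label{LLT}
\end{align}
\end{theorem}

The assumptions can be checked with the next result.

\begin{theorem}[Polynomial cluster tails]\label{thm:tails}
Let $\Delta,A\ge1$ and $0\le a\le\frac12$. Assume that
\begin{align}
\Delta^{-1}\le\sum_{e\ni x}J_e&\le\Delta\qquad\text{for all }x\in V,\label{deg}\\
\frac1n\sum_{x\in V}\Pp(|\Cl_x|\ge s)&\le As^{-a}\qquad\text{for all }s\ge1.\label{tail}
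\end{align}
Then $\sigma^2/n$ lies between two positive constants depending only on $\Delta$, and \eqref{A1} and \eqref{A2} hold with
\[
L=C(A,\Delta)\sum_{0\le i\le\log_2n}(1+i)^{3/2}\,2^{-ai/4}.
\]
In particular, $L$ is bounded independently of the graph if $a>0$. For $a=0$, where \eqref{tail} is void, $L=O((\log n)^{5/2})$.
\end{theorem}

We prepare the proof of Theorem \ref{thm:main} with three lemmas, in which its assumptions are in force. Let $\eta'$ be an independent copy of $\eta$. For a fixed configuration $\eta$, let $m_e(r,\eta)$ be the probability that $e$ is separating in the union of $\eta_r$ and the restriction of $\eta'$ to $E\times[r,1]$. This is a version of $\E(I_e\mid\F_r)$. Define
\[
\Gamma(\eta)=\int_0^1\sum_eJ_e\,m_e(r,\eta)\,I_e(\eta)\,dr .
\]
Both $m_e(r,\cdot)$ and $I_e$ are decreasing in $\eta$ and take values in $[0,1]$. Hence $\Gamma$ is decreasing.

\begin{lemma}[Stein kernel]\label{lem:kernel}
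For every $g:\Z\to\R$,
\begin{equation}\label{identity}
\E[(K-\mu)g(K)]=\E\big[\Gamma\,(g(K)-g(K-1))\big].
\end{equation}
Moreover $\E\Gamma=\sigma^2$, $\Var\Gamma\le4L^2\sigma^2$, and
\begin{equation}\label{DGamma}
\int_0^1\sum_fJ_f\,\E|D_{f,r}\Gamma|\,dr\le L\sigma^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\E(D_eK\mid\F_r)=-m_e(r,\eta)$ and $D_eg(K)=-I_e\,(g(K)-g(K-1))$. So \eqref{identity} is \eqref{cov}, and $g(k)=k$ gives $\E\Gamma=\sigma^2$.

By \eqref{derivs}, $D_{f,r}m_e(r',\eta)=-\one\{r<r'\}\,\Pp(e\parallel f\mid\F_{r'})$. If two $[0,1]$-valued factors decrease, their product decreases by at most the sum of the two decrements. Therefore
\[
0\le-D_{f,r}\Gamma\le N_f+\int_r^1\E(N_f\mid\F_{r'})\,dr',
\]
and so $\E(|D_{f,r}\Gamma|\mid\F_r)\le2\,\E(N_f\mid\F_r)$. With \eqref{cov}, \eqref{varU} and \eqref{A2} we obtain $\Var\Gamma\le4\Var U\le4L^2\sigma^2$. The left side of \eqref{DGamma} is at most $2\sum_fJ_f\E N_f$, which equals $-2u'(1)$ by \eqref{mecke}. Letting $\tau\to0$ in \eqref{A1} bounds this by $L\sigma^2$.
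\end{proof}

Let $\psi(t)=\log\E e^{t(K-\mu)}$. Let $\Q_t$ be the measure with density $e^{t(K-\mu)-\psi(t)}$ with respect to $\Pp$, and let $\Et_t$ be its expectation. The open edges under $\Q_t$ form a random-cluster model with cluster weight $e^t$. The next lemma gives a bound on the tilted Stein kernel of the kind required in \cite{Zh23,BER23}. Its first step is the Poisson version of Fortuin's comparison inequalities \cite[Section 3.4]{Gr06}.

\begin{lemma}[The kernel under the tilted measure]\label{lem:tilt}
For $|t|\le\frac14$,
\begin{align}
\Et_t|\Gamma-\sigma^2|&\le2L\sigma+4L|t|\sigma^2,\label{tiltedGamma}\\
\big|\psi(t)-t^2\sigma^2/2\big|&\le CL|t|^3\sigma^2.\label{mgf}
\end{align}
\end{lemma}

\begin{proof}
Put $\lambda=e^{|t|}$ and let $|\eta|$ be the number of points of $\eta$. Adding a point changes $tK$ by at most $|t|$. The density of $\Q_t$ with respect to $\Pp_{1/\lambda}$ is proportional to $e^{tK}\lambda^{|\eta|}$, hence increasing. Its density with respect to $\Pp_\lambda$ is proportional to $e^{tK}\lambda^{-|\eta|}$, hence decreasing. By the Harris--FKG inequality,
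\begin{equation}\label{sandwich}
\E_\lambda F\le\Et_tF\le\E_{1/\lambda}F\qquad\text{for bounded decreasing }F.
\end{equation}

Couple configurations $\eta^-\le\eta\le\eta^+$ with laws $\Pp_{1/\lambda}$, $\Pp$ and $\Pp_\lambda$. We have $\sum_eJ_e\E\,m_e(r,\eta^\pm)=u(r\lambda^{\pm1}+1-r)$, and the argument of $u$ lies in $[1/\lambda,\lambda]\subset[1-2|t|,1+2|t|]$. Bounding the decrement of each product $m_eI_e$ as before and using \eqref{A1}, we get
\[
B:=\E[\Gamma(\eta^-)-\Gamma(\eta^+)]\le2\big(u(1/\lambda)-u(\lambda)\big)\le4L|t|\sigma^2 .
\]
Apply \eqref{sandwich} to the decreasing functionals $(\Gamma-\sigma^2)_+$ and $-(\sigma^2-\Gamma)_+$. This gives
\[
\Et_t|\Gamma-\sigma^2|\le\E(\Gamma(\eta^-)-\sigma^2)_++\E(\sigma^2-\Gamma(\eta^+))_+\le\E|\Gamma-\sigma^2|+B,
\]
and \eqref{tiltedGamma} follows from Lemma \ref{lem:kernel}.

Applied to $\Gamma$ itself, \eqref{sandwich} gives $|\Et_t\Gamma-\sigma^2|\le B$. By \eqref{identity} with $g(k)=e^{tk}$ we have $\psi'(t)=(1-e^{-t})\Et_t\Gamma$. Hence $|\psi'(t)-t\sigma^2|\le CLt^2\sigma^2$, and integration yields \eqref{mgf}.
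\end{proof}

\begin{lemma}[Normal approximation under the tilted measure]\label{lem:tiltedBE}
Let $\theta\in\R$ satisfy $1+|\theta|\le\sigma/(4L)$. Put $t=\theta/\sigma$, $Y=W-\theta$ and $\eps(\theta)=L(1+|\theta|)^2/\sigma$. Then, with an absolute constant $C_0$,
\[
\sup_{y\in\R}|\Q_t(Y\le y)-\Phi(y)|\le C_0\eps(\theta),\qquad\Et_t|Y|\le2+C_0\eps(\theta).
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(\theta)$ and $R=\Gamma/\sigma^2-1$. By \eqref{tiltedGamma}, $\Et_t|R|\le4L(1+|\theta|)/\sigma$. Let $g$ be absolutely continuous with $|g|,|g'|\le1$, and put $\nabla g(y)=\sigma(g(y)-g(y-1/\sigma))$. Applying \eqref{identity} to $k\mapsto e^{tk}g((k-\mu)/\sigma-\theta)$ gives
\[
\Et_t[(Y+\theta)g(Y)]=\Et_t\Big[(1+R)\big(\sigma(1-e^{-t})g(Y)+e^{-t}\nabla g(Y)\big)\Big].
\]
Since $|\sigma(1-e^{-t})-\theta|\le\theta^2/\sigma$ and $|e^{-t}-1|\le2|\theta|/\sigma$, it follows that
\begin{equation}\label{approxstein}
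\big|\Et_t[Yg(Y)-\nabla g(Y)]\big|\le C\eps .
\end{equation}
For $g(y)=\max(-1,\min(y,1))$ we have $yg(y)\ge|y|-1$. Hence $\Et_t|Y|\le2+C\eps$.

Now let $g$ be the solution of \eqref{stein}, and let $\widetilde Y=Y-\zeta/\sigma$ with $\zeta$ independent and uniform on $[0,1]$. Then $\Et_t\nabla g(Y)=\Et_tg'(\widetilde Y)$ and
\[
\Et_t|\widetilde Yg(\widetilde Y)-Yg(Y)|\le(1+\Et_t|Y|)/\sigma\le C\eps .
\]
So \eqref{stein} and \eqref{approxstein} give $|\Q_t(\widetilde Y\le y)-\Phi(y)|\le C\eps$ for all $y$. Since $|Y-\widetilde Y|\le1/\sigma\le\eps$, the same bound holds for $Y$ with a larger constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Inequality \eqref{BE} is Lemma \ref{lem:tiltedBE} with $\theta=0$ if $\sigma\ge4L$, and it is trivial otherwise.

\textbf{Proof of \eqref{MD}.} We use Cram\'er's change of measure and treat the upper tail. For the lower tail, take $\theta=-z$ and replace $Y$ by $-Y$. Let $c\le\frac18$, and put
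\[
t=z/\sigma,\qquad Y=W-z,\qquad\eps=\eps(z),\qquad\kappa=(1+z)\eps=L(1+z)^3/\sigma .
\]
With $Z$ standard normal, set $T=\Et_t[e^{-zY};Y>0]$ and $T_0=\E[e^{-zZ};Z>0]$. Then
\[
\frac{\Pp(W>z)}{1-\Phi(z)}=e^{\psi(t)-z^2/2}\,\frac T{T_0},
\]
and $|\psi(t)-z^2/2|\le C\kappa$ by \eqref{mgf}. The product $(1+z)T_0$ lies between two positive absolute constants. The function $e^{-zy}\one\{y>0\}$ has total variation at most $2$, so $|T-T_0|\le2C_0\eps$ by Lemma \ref{lem:tiltedBE}. Hence $|T/T_0-1|\le C_1\kappa$ for an absolute constant $C_1$. This proves the upper bound in \eqref{MD}, and also the lower bound if $C_1\kappa\le\frac12$. It remains to prove the lower bound when $\kappa>1/(2C_1)$.

\emph{Case 1: $10C_0\eps\le1$.} With $w=10C_0\eps$, Lemma \ref{lem:tiltedBE} gives
\[
\Q_t(0<Y\le w)\ge\varphi(1)w-2C_0\eps\ge0.4\,C_0\eps .
\]
Thus $T/T_0\ge C^{-1}\kappa\,e^{-10C_0\kappa}$. Since $\kappa$ is bounded below, this is at least $e^{-C'\kappa}$.

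\emph{Case 2: $10C_0\eps>1$.} Put $w=4+8C_0\eps\le48C_0\eps$. On our range $\eps\le c(1+z)$, so $w\le1+z$ if $c$ is small. Let $z'=z+w$ and $t'=z'/\sigma$. Then $1+z'\le2(1+z)$, so Lemma \ref{lem:tiltedBE} applies with $\theta=z'$ and gives $\Et_{t'}|W-z'|\le2+4C_0\eps=w/2$. By Markov's inequality and \eqref{mgf},
\[
\Pp(W>z)\ge\Pp(|W-z'|<w)\ge\tfrac12\,e^{\psi(t')-z'^2-z'w}\ge\tfrac12\,e^{-z^2/2-C\kappa}.
\]
In the last step we used $w^2\le(1+z)w\le48C_0\kappa$. Since $1-\Phi(z)\le\frac12e^{-z^2/2}$, this proves \eqref{MD}.

\textbf{Proof of \eqref{LLT}.} We may assume that $\delta=L/\sigma$ is smaller than any given absolute constant, since otherwise the claim is trivial. We first show that
\begin{equation}\label{nonuniform}
\big|\Pp(\pm W>y)-(1-\Phi(y))\big|\le C\delta e^{-y}\qquad\text{for }y\ge0 .
\end{equation}
Let $c'\le c$ be a small absolute constant. For $1+y\le c'/\delta$, \eqref{MD} bounds the left side by
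\[
C\delta(1+y^3)\exp\big(-y^2/2+C\delta(1+y^3)\big)\le C'\delta(1+y^3)e^{-y^2/4}.
\]
For $1+y>c'/\delta$, we use that $\E e^{\pm2W}\le C$ by \eqref{mgf}. Both tails are then at most $Ce^{-2y}\le C'\delta e^{-y}$. This proves \eqref{nonuniform}.

Integrating by parts in \eqref{nonuniform}, and using $\E W=0$ for $y<0$, we get $\E[W;W\ge y]=\varphi(y)+O(\delta)$ uniformly in $y\in\R$. Put $H=\Gamma-\sigma^2$. Identity \eqref{identity} with $g=\one\{\cdot\ge k\}$ now reads
\begin{equation}\label{LLTid}
\sigma^2\,\Pp(K=k)+\E[H;K=k]=\sigma\,\varphi\Big(\frac{k-\mu}\sigma\Big)+O(L).
\end{equation}
To bound the second term, apply \eqref{cov} to $K$ and $H\one\{K\ge k\}$. We have
\[
D_{e,r}\big(H\one\{K\ge k\}\big)=-HI_e\one\{K=k\}+\one\{K-I_e\ge k\}\,D_{e,r}\Gamma .
\]
So by \eqref{DGamma},
\[
\big|\Cov(K,H\one\{K\ge k\})-\E[H\Gamma;K=k]\big|\le L\sigma^2 .
\]
The covariance is at most $\sigma(\E H^2)^{1/2}\le2L\sigma^2$ in absolute value. Also $H\Gamma=\sigma^2H+H^2$ and $\E H^2\le4L^2\sigma^2$. Hence $|\E[H;K=k]|\le7L^2$, and \eqref{LLTid} gives \eqref{LLT}.
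\end{proof}

\section{Proofs I: Graphs with polynomial cluster tails}

\noindent We use the cluster fluctuation method of Aizenman, Kesten and Newman \cite{AKN87}. Hutchcroft developed it into the two-ghost inequality and showed that this inequality improves under a tail bound \cite{Hu20,Hu21}. We need a square-summed version which holds without transitivity and survives conditioning on $\F_r$. Bounding sums of squared influences through exploration procedures is an idea from \cite{BKS99,SS10}.

For $X\subset V$ let $E(X)$ be the set of edges with at least one endpoint in $X$. For $v\in\R^E$ put
\[
h_v(X)=\sum_{e\in E(X)}v_e(\nu_e-J_e),\qquad q_v(X)=\sum_{e\in E(X)}J_ev_e^2,\qquad\|v\|^2=\sum_eJ_ev_e^2 .
\]
We omit the index when $v\equiv1$.

To \emph{explore} $\Cl_x$, we repeatedly reveal $\nu_e$ for the first unrevealed edge, in a fixed order, that touches the set of vertices already known to be connected to $x$. At the end exactly the edges of $E(\Cl_x)$ have been revealed. The partial sums of $v_e(\nu_e-J_e)$ form a martingale whose increments have conditional variances $J_ev_e^2$. Stop it just before the sum of these variances would exceed $R$. This gives
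\begin{equation}\label{stopped}
\E\big[h_v(\Cl_x)^2;\,q_v(\Cl_x)\le R\big]\le R .
\end{equation}
The argument is unchanged if a fixed set of edges is declared open in advance.

For $s\ge1$ define
\[
\rho_s(X)=\min(|X|/s,1),\qquad F_s=\sum_{\Cl}\rho_s(\Cl),\qquad\Psi_s=\sum_{\Cl}\rho_s(\Cl)^2 .
\]
Let $M_e$ be the size of the smaller of the two clusters joined by $e$ if $e$ is separating, and let $M_e=0$ otherwise. Since $\rho_s$ is subadditive,
\begin{equation}\label{DFs}
-D_eF_s\ge\one\{M_e\ge s\}.
\end{equation}

\begin{lemma}[Square-summed two-arm estimate]\label{lem:twoarm}
There is an absolute constant $C$ such that, for arbitrary weights, any set of edges declared open in advance, and all $s\ge1$,
\[
\sum_eJ_e\,(\E D_eF_s)^2\le C\Big(\frac ns\,\E\Psi_s\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $v\ne0$. The event that $X$ is a cluster depends only on the counts in $E(X)$. So \eqref{mecke} gives
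\[
\sum_eJ_ev_e\,\E D_eF_s=\E\Big[F_s\sum_ev_e(\nu_e-J_e)\Big]=\E\sum_{\Cl}\rho_s(\Cl)h_v(\Cl).
\]
Clusters with $q_v(\Cl)=0$ do not contribute. For $R\in\{2^i:i\in\Z\}$, let $\sum^R$ denote the sum over the clusters with $R/2<q_v(\Cl)\le R$, and put
\[
B_R=\E\sum\nolimits^R\rho_s(\Cl)\,|h_v(\Cl)| .
\]
Let $w(x)=\sum_{e\ni x}J_ev_e^2$, so that $\sum_xw(x)=2\|v\|^2$. Each cluster in $\sum^R$ satisfies $1\le\frac2R\sum_{x\in\Cl}w(x)$. Hence \eqref{stopped} yields
\[
\E\sum\nolimits^Rh_v(\Cl)^2\le4\|v\|^2,\qquad\E\sum\nolimits^R|h_v(\Cl)|\le4\|v\|^2R^{-1/2}.
\]
We obtain three bounds:
\[
B_R\le2\|v\|(\E\Psi_s)^{1/2},\qquad B_R\le4\|v\|^2R^{-1/2},\qquad B_R\le\frac ns\,R^{1/2}.
\]
The first is the Cauchy--Schwarz inequality, the second uses $\rho_s\le1$, and the third uses $\rho_s(\Cl)\le|\Cl|/s$ and \eqref{stopped}. Take the geometric mean of the first bound and the smaller of the other two. Summing two geometric series, we find
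\[
\sum_RB_R\le C\|v\|^{1/2}(\E\Psi_s)^{1/4}\Big(\|v\|^2\,\frac ns\Big)^{1/4}=C\|v\|\Big(\frac ns\,\E\Psi_s\Big)^{1/4}.
\]
The choice $v_e=\E D_eF_s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:explore}
Assume that $\sum_{e\ni x}J_e\le\Delta$ for all $x$. Then for $s\ge1$, $x\in V$ and $e\in E$,
\begin{align}
\E\big[e^{\pm h(\Cl_x)/\sqrt s};\,|\Cl_x|<2s\big]&\le e^{2\Delta},\label{exph}\\
\E\big[e^{N_e/(2\sqrt s)};\,0<M_e<2s\big]&\le2e^{2\Delta},\label{expN}\\
\Pp_\beta(|\Cl_x|\ge s)&\le e^{\Delta/2}\,\Pp(|\Cl_x|\ge s)^{1/2}\qquad\text{if }\beta>0,\ |\beta-1|\le s^{-1/2}.\label{transfer}
\end{align}
\end{lemma}

\begin{proof}
Along any exploration, the product of the factors
\[
\exp\big(\theta(\nu_f-J_f)-(e^\theta-1-\theta)J_f\big)
\]
over the revealed edges $f$ is a martingale with mean one. For $\theta=\pm s^{-1/2}$ we have $e^\theta-1-\theta\le1/s$. Since $q(\Cl_x)\le\Delta|\Cl_x|$, we obtain \eqref{exph}.

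Let $e=\{x,y\}$. Explore $\Cl_y$ first and, if $x\notin\Cl_y$, explore $\Cl_x$ afterwards. Let $h'$ be the sum of $\nu_f-J_f$ over the edges newly revealed in the second stage. The same martingale gives
\[
\E\big[e^{h'/\sqrt s};\,I_e=1,\,|\Cl_x|<2s\big]\le e^{2\Delta}.
\]
If $I_e=1$, then $E(\Cl_x)\cap E(\Cl_y)$ consists of the edges $f\parallel e$, and $\nu_f=0$ for all of them. Hence $N_e=h'-h(\Cl_x)$. By the Cauchy--Schwarz inequality and \eqref{exph},
\[
\E\big[e^{N_e/(2\sqrt s)};\,I_e=1,\,|\Cl_x|<2s\big]\le e^{2\Delta}.
\]
Adding the same bound for $y$ proves \eqref{expN}.

For \eqref{transfer} we use a change of measure as in \cite{Ne86}. Stop the exploration of $\Cl_x$ once at least $s$ vertices have been found. The revealed edges have total weight $q_*\le\Delta s$, and they determine the event $\{|\Cl_x|\ge s\}$. Their likelihood ratio is $Z_\beta=\prod_f\beta^{\nu_f}e^{-(\beta-1)J_f}$. It has mean one and satisfies
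\[
Z_\beta^2=Z_{\beta^2}\,e^{(\beta-1)^2q_*}\le e^\Delta Z_{\beta^2}.
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Constants may now depend on $A$ and $\Delta$. Sums over $s$ run over the powers of two in $[1,n]$.

By \eqref{cov}, $\sigma^2=\int_0^1\sum_eJ_e\,\E[m_e(r,\eta)^2]\,dr$. An edge is separating if one of its endpoints is isolated, so $\E\,m_e(r,\eta)\ge e^{-\Delta}$. Thus \eqref{deg} alone implies
\begin{equation}\label{varorder}
\frac{e^{-2\Delta}}{2\Delta}\,n\le e^{-2\Delta}\sum_eJ_e\le\sigma^2\le\sum_eJ_e\le\frac\Delta2\,n .
\end{equation}

\textbf{Verification of \eqref{A2}.} By \eqref{tail} and $a\le\frac12$,
\[
\E\Psi_s\le\frac1s\sum_x\E\rho_s(\Cl_x)=\frac1{s^2}\int_0^s\sum_x\Pp(|\Cl_x|>y)\,dy\le2A\,n\,s^{-1-a}.
\]
Let $\pi_e(r)=\Pp(M_e\ge s\mid\F_r)$. Given $\F_r$, the configuration is a percolation with weights $(1-r)J_e$ in which the edges opened before time $r$ are declared open. So Lemma \ref{lem:twoarm}, \eqref{DFs} and Jensen's inequality give
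\begin{equation}\label{early}
(1-r)\sum_eJ_e\,\E\pi_e(r)^2\le C\,\E\Big(\frac ns\,\E(\Psi_s\mid\F_r)\Big)^{1/2}\le Cn\,s^{-1-a/2}.
\end{equation}
Using $\pi_e^2\le\pi_e$, the Cauchy--Schwarz inequality and \eqref{early} at $r=0$, we also have
\begin{equation}\label{late}
\sum_eJ_e\,\E\pi_e(r)^2\le\sum_eJ_e\,\pi_e(0)\le Cn\,s^{-1/2-a/4}.
\end{equation}
We integrate \eqref{late} over $1-r\le s^{-1/2-a/4}$ and use \eqref{early} for the other values of $r$. This yields
\begin{equation}\label{integrated}
\int_0^1\sum_eJ_e\,\E\pi_e(r)^2\,dr\le Cn\,s^{-1-a/2}\log(2s).
\end{equation}

Put $y_s=8\sqrt s\,\log(2s)$ and $N_{e,s}=N_e\one\{s\le M_e<2s,\ N_e>y_s\}$. Then
\[
N_e\le\sum_s\big(y_s\one\{M_e\ge s\}+N_{e,s}\big).
\]
We have $N_e^2\le Cs\,e^{N_e/(4\sqrt s)}$ and $\one\{N_e>y_s\}\le e^{(N_e-y_s)/(4\sqrt s)}$. So \eqref{expN} gives $\E N_{e,s}^2\le C/s$. Now \eqref{varU}, Minkowski's inequality and \eqref{integrated} show that
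\begin{align*}
\sqrt{\Var U}&\le C\sum_s\Big(y_s\big(n\,s^{-1-a/2}\log(2s)\big)^{1/2}+(n/s)^{1/2}\Big)\\
&\le C\sqrt n\sum_s(\log2s)^{3/2}s^{-a/4}.
\end{align*}
Together with \eqref{varorder}, this is \eqref{A2}.

\textbf{Verification of \eqref{A1}.} Fix $0<\tau\le\frac12$, put $S=\tau^{-2}$, and let $|\beta-1|\le\tau$. We split $\E_\beta K=k_1(\beta)+k_2(\beta)$, where
\[
k_1(\beta)=\E_\beta F_S,\qquad k_2(\beta)=\sum_{X\subset V}(1-\rho_S(X))\,\Pp_\beta(X\text{ is a cluster}).
\]
By \eqref{derivs} and \eqref{mecke}, $-u=k_1'+k_2'$.

For $k_1$ we apply Lemma \ref{lem:twoarm} with the weights $\beta J_e$ and use $\Psi_S\le F_S\le n/S$. With \eqref{mecke} this gives
\begin{equation}\label{k1}
|k_1'(\beta)|\le\Big(\sum_eJ_e\Big)^{1/2}\Big(\sum_eJ_e(\E_\beta D_eF_S)^2\Big)^{1/2}\le Cn\tau .
\end{equation}

For $k_2$, let $\nu(X)=\sum_{e\in E(X)}\nu_e$ and $h^\beta(X)=\nu(X)-\beta q(X)$. The law of the counts in $E(X)$ depends on $\beta$ through the factor $\beta^{\nu(X)}e^{-\beta q(X)}$. Differentiating twice,
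\begin{align*}
k_2''(\beta)&=\beta^{-2}\,\E_\beta\sum_{\Cl}(1-\rho_S(\Cl))\big(h^\beta(\Cl)^2-\nu(\Cl)\big)\\
&\le4\sum_x\sum_{s\le S}\frac1s\,\E_\beta\big[h^\beta(\Cl_x)^2;\,s\le|\Cl_x|<2s\big].
\end{align*}
By \eqref{exph} for the weights $\beta J_e$, we have $\E_\beta[h^\beta(\Cl_x)^4;|\Cl_x|<2s]\le Cs^2$. Since $|\beta-1|\le s^{-1/2}$ for $s\le S$, we may apply \eqref{transfer}. The Cauchy--Schwarz inequality, Jensen's inequality and \eqref{tail} then give
\begin{equation}\label{k2}
k_2''(\beta)\le C\sum_{s\le S}\sum_x\Pp(|\Cl_x|\ge s)^{1/4}\le Cn\sum_ss^{-a/4}.
\end{equation}
From \eqref{k1} and \eqref{k2} we conclude that
\[
u(1-\tau)-u(1+\tau)=k_1'(1+\tau)-k_1'(1-\tau)+\int_{1-\tau}^{1+\tau}k_2''(\beta)\,d\beta\le Cn\tau\sum_ss^{-a/4}.
\]
Together with \eqref{varorder}, this is \eqref{A1}.
\end{proof}

\section{Proofs II: Percolation in boxes}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
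All weights equal $J(p)=-\log(1-p)$, and the degrees lie between $d$ and $2d$. So \eqref{deg} and \eqref{varorder} hold, uniformly in $p\in[p_0,1-p_0]$. By Theorem \ref{thm:main} it suffices to verify \eqref{A1} and \eqref{A2} with $L$ independent of $n$.

\textbf{The case $p\le p_c$.} For critical bond percolation on $\Z^d$ there are $\alpha,C>0$, depending on $d$, such that for all $r\ge1$
\begin{equation}\label{onearm}
\Pp(0\text{ is connected to a vertex at distance }r)\le Cr^{-\alpha}.
\end{equation}
For $d=2$ this follows from the Russo--Seymour--Welsh theory, see \cite[Chapter 11]{Gr99}. For $d\ge3$ it is the main theorem of \cite{Fe26}; for $d\ge11$ see also \cite{FH17}. A cluster of at least $s$ vertices reaches distance at least $(s^{1/d}-1)/2$ from each of its points. Clusters only shrink when we lower $p$ or restrict to $\Lambda$. Hence $\Pp(|\Cl_x|\ge s)\le As^{-a}$ for all $x\in\Lambda$ and $p\le p_c$, with $a=\min(\alpha/d,\frac12)$ and $A=A(d)$. Theorem \ref{thm:tails} applies.

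\textbf{The case $p_c<p\le\min(p_c+n^{-b},1-p_0)$.} We may assume $b\le\frac12$. The ratio $\beta=J(p)/J(p_c)$ satisfies $0<\beta-1\le C_2n^{-b}$, with $C_2=C_2(d,p_0)\ge1$. For $1\le s\le n$ put $s'=s^{2b}/C_2^2$. Then $s'\le s$ and $\beta-1\le(s')^{-1/2}$. If $s'\ge1$, then \eqref{transfer} for the critical weights shows that, at parameter $p$,
\[
\Pp(|\Cl_x|\ge s)\le\Pp(|\Cl_x|\ge s')\le C(s')^{-a/2}\le C's^{-ab}.
\]
For $s'<1$ the final bound is trivial after enlarging $C'$. So Theorem \ref{thm:tails} applies with the exponent $ab$. The two cases together prove the uniformity statement.

\textbf{The case of fixed $p>p_c$.} We use the following estimate, see \cite[Theorem 3.1]{Pi96} with \cite{GM90}, and \cite{PP96}. For $p>p_c$, percolation restricted to a cube of side $r$ has two distinct clusters of diameter at least $r/4$ with probability at most $Ce^{-cr}$. Here $c,C>0$ depend on $d$ and $p$.

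For an edge $e$ and $2\le r\le\ell$, choose a cube $\Lambda_r(e)\subset\Lambda$ with $r^d$ vertices which contains $e$, such that $\Lambda\setminus\Lambda_r(e)$ has sup-distance at least $r/2-1$ from both endpoints of $e$. Let $R_e\le\ell$ be the least $r$ for which one of the following holds: the endpoints of $e$ are connected inside $\Lambda_r(e)$, or the cluster of one of them is contained in $\Lambda_r(e)$. If $R_e>r\ge8$, then $\Lambda_r(e)$ contains two distinct clusters of diameter at least $r/4$. So all moments of $R_e$ are bounded, uniformly in $e$ and $\ell$.

If $e$ is separating, one of its two clusters lies in $\Lambda_{R_e}(e)$. Hence $N_e\le CR_e^d$, and \eqref{varU} gives $\Var U\le\sum_eJ_e\E N_e^2\le Cn$. This is \eqref{A2}.

For \eqref{A1}, we pass from $\Pp$ to $\Pp_{1+\tau}$ by adding independent points, and to $\Pp_{1-\tau}$ by deleting each point with probability $\tau$. A separating edge $e$ remains separating unless a point is added on an edge touching $\Lambda_{R_e}(e)$. The endpoints of a non-separating edge $e$ are connected inside $\Lambda_{R_e}(e)$, and they remain connected unless an open edge of this cube loses all its points. Given the configuration, each of these events has probability at most $C\tau R_e^d$. Therefore
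\[
u(1-\tau)-u(1+\tau)\le C\tau\sum_e\E R_e^d\le Cn\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
Take the complete graph on $\Lambda$ with weights $J_{xy}=\gamma j(x-y)$. Condition \eqref{deg} holds because $j$ is summable and positive and every vertex has a nearest neighbour in $\Lambda$. Under our assumptions, \cite[Theorem 1.1]{Hu21} states that on $\Z^d$
\[
\Pp(|\Cl_0|\ge s)\le Cs^{-(d-\alpha)/(2d+\alpha)}\qquad\text{for all }\gamma\le\gamma_c\text{ and }s\ge1 .
\]
Clusters in $\Lambda$ are contained in those of $\Z^d$, so \eqref{tail} holds with some $a>0$. Theorems \ref{thm:tails} and \ref{thm:main} give the result.
\end{proof}

\end{document}
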